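\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Exponential decay estimates: a short proof]{A short proof of the exponential decay estimates for singular integrals and their commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the estimate
\[
|\{x\in Q: |T_b^kf(x)|>tM^{k+1}f(x)\}|\le c\,e^{-\alpha\,(t/\|b\|_{BMO}^k)^{1/(k+1)}}|Q|,\qquad t>0,
\]
of Ortiz-Caraballo, P\'erez and Rela. Here $T_b^k$ is the $k$-th commutator of a Calder\'on--Zygmund operator $T$ with $b\in BMO$, and $f$ is supported in the cube $Q$. The estimate follows from the case $k=0$, due to Karagulyan, by one binomial expansion and the removal of $k+2$ small sets. We prove the case $k=0$, and the companion estimate for the local sharp maximal function, by a single stopping time lemma. The argument uses no weights, no sparse domination and no earlier bound for commutators.
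\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Coifman and Fefferman \cite{CF} showed, through a good-$\lambda$ inequality, that a Calder\'on--Zygmund (C--Z) operator $T$ is controlled in weighted norms by the Hardy--Littlewood maximal operator $M$. Buckley \cite{Buckley} obtained exponential decay in that inequality. Karagulyan \cite{K} then compared the two operators point by point: for $f$ supported in a cube $Q$,
\begin{equation}\label{eq:K}
|\{x\in Q: |Tf(x)|>tMf(x)\}|\le c\,e^{-\alpha t}|Q|,\qquad t>0.
\end{equation}

Ortiz-Caraballo, P\'erez and Rela \cite{OPR} extended \eqref{eq:K} to many other operators. Most of their results come from a key estimate for the local sharp maximal function, which they deduce from Lerner's formula \cite{Lerner}. The exception, and the main result of \cite{OPR}, concerns the commutators $T_b^k$ with $b\in BMO$. For these the control operator is $M^{k+1}$ and the decay is $e^{-\alpha t^{1/(k+1)}}$. This rate is sharp for $k=1$ by \cite{PR}.

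The proof for commutators in \cite{OPR} is a weighted one. Lerner's formula, a sharp function bound for $T_b^k$ and an $L\log L$ endpoint theorem give a quantitative local Coifman--Fefferman inequality. The decay is then extracted with Rubio de Francia's algorithm and factorization of weights. Ib\'a\~nez-Firnkorn and Rivera-R\'ios \cite{IR} later derived the estimate from a pointwise sparse domination of $T_b^k$, extending that of \cite{LOR}; see also \cite{CIRXY,LLO2}. Both approaches analyze the commutator on every cube of a stopping time construction.

The point of this note is that the commutator has to be expanded only once, on the cube $Q$. Take $k=1$, $\|b\|_{BMO}=1$ and $\beta=b-b_Q$, so that
\[
[b,T]f=\beta\,Tf-T(\beta f).
\]
Let $s\ge1$. Outside a subset of $Q$ of measure at most $Ce^{-\alpha s}|Q|$ we shall have
\[
|\beta|\le s,\qquad |Tf|\le sMf,\qquad |T(\beta f)|\le sM(\beta f),\qquad M(\beta f)\le sMf+CM^2f.
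\]
The second and third bounds are \eqref{eq:K}, and the other two come from the John--Nirenberg inequality. Hence $|[b,T]f|\le Cs^2M^2f$ outside that set, which is the theorem. The same computation handles every $k$, with no induction on the commutator.

So that nothing is hidden in \eqref{eq:K}, we prove it as well. It follows from one lemma, which also gives the John--Nirenberg inequality and the key estimate of \cite{OPR}. The only facts we quote are Lebesgue's differentiation theorem and the weak type $(1,1)$ of $M$, of $T$ and of its maximal truncation.

I have not found the above reduction in the literature, but its ingredients are classical. In Lemma \ref{lem:key}, the selection of cubes is the one in the work of Str\"omberg \cite{Stromberg} and Lerner \cite{Lerner} (see also \cite{LLO1}), and the recursion is that of John and Nirenberg \cite{JN}. The closest earlier forms of the lemma are due to Karagulyan \cite{K2}, for general ball-bases, and to Canto and P\'erez \cite{CP}, who run a recursion on $L^p$ norms of the quotient by the sharp maximal function. The oscillation bound in Section \ref{sec:CZ} is standard \cite{JT,AP}. Expanding around an average of $b$, and Lemma \ref{lem:LlogL}, are familiar from P\'erez \cite{Perez}; that lemma rests on Stein's $L\log L$ argument \cite{Stein}.

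Section \ref{sec:statements} contains the statements and Section \ref{sec:prelim} the definitions. The exponential estimates are proved in Section \ref{sec:linear}, and the estimate for commutators in Section \ref{sec:comm}.

\section{Statement of the main results}\label{sec:statements}

The three theorems below correspond to Theorems 2.1, 2.2 and 2.7 of \cite{OPR}. Throughout, $\lambda_n=2^{-n-2}$. The positive constants $c,C,\alpha$ depend only on $n$, $T$ and the order of the commutator, and may change from line to line.

\medskip
\noindent\textbf{$\bullet$ The key estimate.}

\begin{theorem}\label{thm:key}
Let $f$ be a real-valued measurable function on a cube $Q$, and let $m_f(Q)$ be any median of $f$ on $Q$. Then
\[
|\{x\in Q: |f(x)-m_f(Q)|>tM^{\#}_{\lambda_n;Q}f(x)\}|\le 3\cdot2^{-t/2}|Q|,\qquad t>0.
\]
\end{theorem}

The multilinear, vector-valued and square function estimates of \cite{OPR} are deduced there from this theorem and known oscillation bounds. We do not repeat those deductions.

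\medskip
\noindent\textbf{$\bullet$ Calder\'on--Zygmund operators.}

\begin{theorem}\label{thm:CZ}
Let $T$ be a C--Z operator, and let $U$ be either $T$ or $T^*$. For every cube $Q$ and every $f\in L^1$ supported in $Q$,
\[
|\{x\in Q: |Uf(x)|>tMf(x)\}|\le 2e^{-\alpha t}|Q|,\qquad t>0.
\]
\end{theorem}

\medskip
\noindent\textbf{$\bullet$ Commutators.}

\begin{theorem}\label{thm:comm}
Let $T$ be a C--Z operator, let $b\in BMO$ be nonconstant, and let $k\ge1$. For every cube $Q$ and every measurable $f$ supported in $Q$,
\begin{equation}\label{eq:comm}
|\{x\in Q: |T_b^kf(x)|>tM^{k+1}f(x)\}|\le c\,e^{-\alpha\,(t/\|b\|_{BMO}^k)^{1/(k+1)}}|Q|,\qquad t>0.
\end{equation}
\end{theorem}

If $M^{k+1}f\equiv\infty$ on $Q$, the set in \eqref{eq:comm} is understood to be empty. In every other case the proof shows that $T_b^kf$ is well defined.

\begin{remark}
In \cite{OPR} the exponent is printed with $t\|b\|_{BMO}$ in place of $t/\|b\|_{BMO}^k$. With constants independent of $b$, this must be a misprint: replacing $(b,t)$ by $(Nb,N^kt)$ leaves the level set unchanged, while the printed bound tends to $0$ as $N\to\infty$. The scale invariant form \eqref{eq:comm} is the one in \cite{IR}. It implies the printed form when $\|b\|_{BMO}\le1$, and for every $b$ if $\alpha$ may depend on $\|b\|_{BMO}$.
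\end{remark}

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Maximal functions}
Cubes are half-open, with sides parallel to the axes. We write $f_P$ for the average of $f$ over a cube $P$, and $\mathcal D(P)$ for the family of dyadic subcubes of $P$, including $P$ itself. Set
\[
Mf(x)=\sup_{P\ni x}|f|_P,\qquad M^Pf(x)=\sup_{x\in R\in\mathcal D(P)}|f|_R,
\]
and let $M^i$ be the $i$-th iterate of $M$, with $M^0f=|f|$. By Lebesgue's theorem, $M^if\le M^{i+1}f$ a.e. If $f$ is supported in $Q$, then
\begin{equation}\label{eq:local}
Mf(x)=\sup_{x\in P\subset Q}|f|_P,\qquad x\in Q,
\end{equation}
because for any cube $R$ meeting $Q$ there is a cube $P$ with $R\cap Q\subset P\subset Q$ and $|P|\le|R|$.

\subsection{Calder\'on--Zygmund operators}
A C--Z operator is a bounded linear operator $T$ on $L^2(\mathbb R^n)$ such that $Tf(x)=\int K(x,y)f(y)\,dy$ for compactly supported $f$ and a.e.\ $x$ off the support of $f$. The kernel satisfies $|K(x,y)|\le C|x-y|^{-n}$ and, for some $\delta>0$,
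\[
|K(x,y)-K(z,y)|+|K(y,x)-K(y,z)|\le C\frac{|x-z|^\delta}{|x-y|^{n+\delta}}\quad\text{if }2|x-z|<|x-y|.
\]
Put $T_\varepsilon f(x)=\int_{|x-y|>\varepsilon}K(x,y)f(y)\,dy$ and $T^*f=\sup_{\varepsilon>0}|T_\varepsilon f|$. The operator $T$ extends to $L^1$, with the same kernel representation, and
\begin{equation}\label{eq:weak}
|\{x\in\mathbb R^n:|Uf(x)|>t\}|\le \frac{C}{t}\,\|f\|_{L^1},\qquad U\in\{M,T,T^*\},\quad t>0;
\end{equation}
see for instance \cite[Chapters 2 and 5]{Duo}.

\subsection{Commutators}
Let $\|b\|_{BMO}=\sup_P|b-b_P|_P$. Define $T_b^0=T$ and $T_b^kf=b\,T_b^{k-1}f-T_b^{k-1}(bf)$, so that $T_b^1=[b,T]$. Subtracting a constant from $b$ does not change these operators. Thus, if $b-\beta$ is constant and $\beta^jf\in L^1$ for $0\le j\le k$, then
\begin{equation}\label{eq:binom}
T_b^kf=\sum_{j=0}^k(-1)^j\binom kj\beta^{k-j}\,T(\beta^jf).
\end{equation}

\subsection{Medians and local oscillations}
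A median of $f$ on $Q$ is a number $m_f(Q)$ such that each of the sets $\{f>m_f(Q)\}$ and $\{f<m_f(Q)\}$ occupies at most half of $Q$. With $h^*$ the non-increasing rearrangement of $h$, let
\[
\omega_\lambda(f;P)=\inf_{c\in\mathbb R}\big((f-c)\chi_P\big)^*(\lambda|P|),\qquad
M^\#_{\lambda;Q}f(x)=\sup_{x\in P\subset Q}\omega_\lambda(f;P),
\]
for $0<\lambda<1$. The expression minimized is $1$-Lipschitz in $c$ and tends to infinity with $|c|$. So the infimum is attained at some $c_P$, and then
\begin{equation}\label{eq:osc}
|\{x\in P:|f(x)-c_P|>\omega_\lambda(f;P)\}|\le\lambda|P|.
\end{equation}

\section{Proof of the linear estimates}\label{sec:linear}

\subsection{Proof of the key estimate}

\begin{lemma}\label{lem:key}
Let $u:Q\to\mathbb C$ be measurable. Suppose that for each $P\in\mathcal D(Q)$ there are numbers $c_P\in\mathbb C$ and $a_P\ge0$ such that
\[
E_P:=\{x\in P:|u(x)-c_P|>a_P\}\quad\text{satisfies}\quad|E_P|\le\lambda_n|P|.
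\]
Let $G=\sup_{P\in\mathcal D(Q)}a_P\chi_P$. Then
\[
|\{x\in Q:|u(x)-c_Q|>tG(x)\}|\le2^{1-t/2}|Q|,\qquad t>0.
\]
\end{lemma}

\begin{proof}
Put
\[
L_P(t)=\{x\in P:|u(x)-c_P|>tG(x)\},\qquad \varphi(t)=\sup_{P\in\mathcal D(Q)}\frac{|L_P(t)|}{|P|}.
\]
Since $\varphi\le1$, it suffices to show that $\varphi(t+2)\le\varphi(t)/2$ for $t>0$.

Fix $P$, and consider the maximal cubes $R\in\mathcal D(P)$ with $|R\cap E_P|>2^{-n-1}|R|$. They are disjoint, they cover $E_P$ up to a null set, and
\[
\sum_R|R|\le2^{n+1}|E_P|\le|P|/2.
\]
None of them is $P$, so maximality gives $|R\cap E_P|\le|R|/2$. As $|E_R|<|R|/2$, some point of $R$ lies outside $E_P\cup E_R$. Evaluating $u$ at that point gives
\[
|c_P-c_R|\le a_P+a_R\le2G(x),\qquad x\in R.
\]
Hence $L_P(t+2)\cap R\subset L_R(t)$. Also $L_P(t+2)\subset E_P$, because $G\ge a_P$ on $P$. Therefore $|L_P(t+2)|\le\sum_R|L_R(t)|\le\varphi(t)|P|/2$.
\end{proof}

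\begin{proof}[Proof of Theorem \ref{thm:key}]
By \eqref{eq:osc}, the lemma applies with $u=f$ and $a_P=\omega_{\lambda_n}(f;P)$, and $G\le M^\#_{\lambda_n;Q}f$. Since $|f-c_Q|\le a_Q$ on more than half of $Q$, we have $|m_f(Q)-c_Q|\le a_Q\le G$. For $t>1$ the set in the theorem is thus contained in $L_Q(t-1)$, whose measure is at most $2^{(3-t)/2}|Q|$. For $t\le1$ the estimate is trivial.
\end{proof}

The lemma also contains the John--Nirenberg inequality. If $\|b\|_{BMO}=1$, Chebyshev's inequality allows us to take $u=b$, $c_P=b_P$ and $a_P=2^{n+2}$. With $\gamma=2^{-n-4}\log2$, we get $|\{x\in P:|b(x)-b_P|>t\}|\le2e^{-2\gamma t}|P|$ for every cube $P$, and so
\begin{equation}\label{eq:JN}
\frac1{|P|}\int_Pe^{\gamma|b-b_P|}\,dx\le3.
\end{equation}

\subsection{Proof for Calder\'on--Zygmund operators}\label{sec:CZ}

\begin{proof}[Proof of Theorem \ref{thm:CZ}]
Assume $f\ne0$. Fix $P\in\mathcal D(Q)$, with diameter $d$ and center $z$, and let $\mu_P=\inf_PMf\in(0,\infty)$. Write $f=f_1+f_2$, where $f_1=f\chi_{\widetilde P}$ and $\widetilde P=7\sqrt n\,P$. A point $y\notin\widetilde P$ is at distance at least $3d$ from $P$, so its distances to any two points of $P$ have ratio at most $4/3$.

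For $x,w\in P$, the regularity of $K$ and summation over dyadic annuli give
\begin{equation}\label{eq:far}
\int|K(x,y)-K(z,y)|\,|f_2(y)|\,dy\le C\int_{|y-w|\ge3d}\frac{d^\delta|f(y)|}{|y-w|^{n+\delta}}\,dy\le CMf(w).
\end{equation}
The same bound holds for $|T_\varepsilon f_2(x)-T_\varepsilon f_2(z)|$, uniformly in $\varepsilon$. Indeed, the only additional contribution comes from the points $y\notin\widetilde P$ for which exactly one of $|x-y|$, $|z-y|$ exceeds $\varepsilon$. There both distances are at least $3\varepsilon/4$ and $|y-w|\le2\varepsilon$. By the size condition, this contribution is at most $C\varepsilon^{-n}\int_{|y-w|\le2\varepsilon}|f|\le CMf(w)$.

Let $c_P=\int K(z,y)f_2(y)\,dy$ if $U=T$, and $c_P=T^*f_2(z)$ if $U=T^*$. Taking the infimum over $w$, in both cases we obtain
\[
|Uf(x)-c_P|\le|Uf_1(x)|+C\mu_P\qquad\text{for a.e. }x\in P.
\]
Since $\|f_1\|_{L^1}\le|\widetilde P|\,\mu_P$, \eqref{eq:weak} gives $|\{|Uf_1|>A\mu_P\}|\le\lambda_n|P|$ for a large constant $A=A_{n,T}$. So Lemma \ref{lem:key} applies to $u=Uf$ with $a_P=(A+C)\mu_P$, and $G\le(A+C)Mf$. Finally $c_Q=0$, because $f_2=0$ when $P=Q$.
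\end{proof}

\section{The proof for commutators}\label{sec:comm}

By homogeneity we assume in this section that $\|b\|_{BMO}=1$.

\subsection{A preliminary inequality}
The iterates of $M$ enter through the following classical fact.

\begin{lemma}\label{lem:LlogL}
For every cube $P$, every measurable $f$ and every integer $i\ge0$,
\[
\big(|b-b_P|^i\,|f|\big)_P\le C_{n,i}\,(M^if)_P.
\]
\end{lemma}

\begin{proof}
Let $i\ge1$, and let $v_l=(M^P)^l|f|$ on $P$, so that $v_0\le\dots\le v_i\le M^if$ a.e. We may assume that $0<(v_i)_P<\infty$, and normalize so that $(v_i)_P=1$. For $l<i$ and $r\ge1$, the set $\{v_{l+1}>r\}$ is the union of the maximal cubes $R\in\mathcal D(P)$ with $(v_l)_R>r$. None of these is $P$, so $(v_l)_R\le2^nr$. Hence
\[
\int_{\{v_l>r\}}v_l\le\int_{\{v_{l+1}>r\}}v_l\le2^nr\,|\{v_{l+1}>r\}|.
\]
Multiply by $m(\log r)^{m-1}/r$, where $m=i-l$, and integrate over $r>1$. With $0^0=1$, this gives
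\[
\int_Pv_l(\log^+v_l)^m\le2^nm\int_Pv_{l+1}(\log^+v_{l+1})^{m-1}.
\]
These $i$ inequalities combine to give $\big(|f|(\log^+|f|)^i\big)_P\le2^{ni}\,i!$. According as $|f|$ exceeds $e^{\gamma|b-b_P|/2}$ or not, we have
\[
|b-b_P|^i|f|\le(2/\gamma)^i|f|(\log^+|f|)^i+C_{n,i}\,e^{\gamma|b-b_P|}.
\]
Average over $P$ and use \eqref{eq:JN}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:comm}}
Let $\beta=b-b_Q$. We may assume that $M^{k+1}f$ is finite at some point of $Q$. Then $(M^kf)_Q<\infty$, so Lemma \ref{lem:LlogL} shows that $\beta^jf\in L^1$ for $0\le j\le k$, and \eqref{eq:binom} applies.

Fix $s\ge1$ and define
\begin{align*}
B&=\{x\in Q: M(e^{\gamma|\beta|}\chi_Q)(x)>e^{\gamma s}\},\\
B_j&=\{x\in Q:|T(\beta^jf)(x)|>sM(\beta^jf)(x)\},\qquad 0\le j\le k.
\end{align*}
By \eqref{eq:weak} and \eqref{eq:JN}, $|B|\le Ce^{-\gamma s}|Q|$. By Theorem \ref{thm:CZ}, $|B_j|\le2e^{-\alpha s}|Q|$. So the union $Z$ of these $k+2$ sets satisfies $|Z|\le Ce^{-\alpha s}|Q|$.

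Let $x\in Q\setminus Z$ be a Lebesgue point of $b$, and let $P$ be any cube with $x\in P\subset Q$. Since $x\notin B$, Jensen's inequality gives $|b_P-b_Q|\le|\beta|_P\le s$. Shrinking $P$ to $x$, we get $|\beta(x)|\le s$. Moreover $|\beta|\le s+|b-b_P|$, so by Lemma \ref{lem:LlogL},
\[
|\beta^jf|_P\le\sum_{i=0}^j\binom ji s^{j-i}\big(|b-b_P|^i|f|\big)_P\le C\sum_{i=0}^js^{j-i}M^{i+1}f(x).
\]
By \eqref{eq:local}, the last expression also bounds $M(\beta^jf)(x)$. As $x$ lies in no $B_j$, formula \eqref{eq:binom} yields, for a.e.\ $x\in Q\setminus Z$,
\begin{equation}\label{eq:final}
\begin{split}
|T_b^kf(x)|&\le\sum_{j=0}^k\binom kj s^{k-j+1}M(\beta^jf)(x)\\
&\le C\sum_{i=0}^ks^{k+1-i}M^{i+1}f(x)\le C_0\,s^{k+1}M^{k+1}f(x).
\end{split}
\end{equation}
For $t\ge C_0$, take $s=(t/C_0)^{1/(k+1)}$. The set in \eqref{eq:comm} is then contained in $Z$ up to a null set, which proves \eqref{eq:comm}. For $t<C_0$, \eqref{eq:comm} holds after enlarging $c$. \qed

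\begin{remark}
The second line of \eqref{eq:final} is slightly stronger than the theorem. For instance, $|[b,T]f|\le C(s^2Mf+sM^2f)$ on $Q$ outside a set of measure at most $Ce^{-\alpha s}|Q|$. Also, this section does not use the kernel of $T$. Thus \eqref{eq:comm} holds for every linear operator on $L^1(Q)$ that satisfies \eqref{eq:K}.
\end{remark}

\end{document}
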